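\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{$k$-$L(p,q)$-Labelling for Planar Bipartite Graphs:\\ The Exact Threshold for NP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge q\ge 1$ be integers. A $k$-$L(p,q)$-labelling of a graph gives each vertex a label from $\{0,\dots,k\}$ so that labels differ by at least $p$ along an edge and by at least $q$ at distance two. Eggemann, Havet and Noble showed that, for $(p,q)=(2,1)$, deciding whether a planar graph has such a labelling is NP-complete for every fixed $k\ge4$. We determine the complexity for every fixed triple $(p,q,k)$. If $k\ge\min\{p+3q,\max\{2p,p+2q\}\}$, then the problem is NP-complete, even for planar bipartite graphs. Otherwise it can be solved in linear time for all graphs. In particular this proves the conjecture of Fiala, Kloks and Kratochv\'{\i}l that, for all $p\ge q\ge1$, the problem is NP-complete for every sufficiently large $k$.
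\end{abstract}

\section{Introduction}

In frequency assignment, transmitters that are close together need well separated channels, while those a little further apart need a smaller separation. The usual graph model has two integer parameters $p\ge q\ge1$. A \emph{$k$-$L(p,q)$-labelling} of a graph $G$ is a map $L:V(G)\to\{0,\dots,k\}$ such that $|L(u)-L(v)|\ge p$ when $u$ and $v$ are adjacent, and $|L(u)-L(v)|\ge q$ when they are at distance two. The number $k$ is the \emph{span}. The literature on these labellings is surveyed in~\cite{calamoneri}.

The case $(p,q)=(2,1)$ has received the most attention. Griggs and Yeh~\cite{gy} proved that minimising the span is NP-hard. For fixed span, Fiala, Kloks and Kratochv\'{\i}l~\cite{fkk} showed that the problem is polynomial when $k\le3$ and NP-complete when $k\ge4$. Bodlaender \textit{et al.}~\cite{bktl} obtained NP-completeness for planar bipartite graphs and even $k\ge8$. Eggemann, Havet and Noble~\cite{ehn} obtained it for planar graphs, not necessarily bipartite, and every $k\ge4$.

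For other pairs $(p,q)$ the picture has been incomplete, even without planarity. It is shown in~\cite{fkk} that every pair with $p>q$ has at least one NP-complete span, and that certain pairs have infinitely many. For example, if $q=1$ and $p\ge3$, then the problem is polynomial for $k\le p+2$ and NP-complete for $k\ge p+5$. The same paper conjectures that, for all $p\ge q\ge1$, every sufficiently large span is NP-complete. We know of no earlier proof of this conjecture.

For planar bipartite graphs, Janczewski, Kosowski and Ma{\l}afiejski~\cite{jkm} found one NP-complete span for each pair with $p>q$. It is $p+\max\{2q,p\}$ if $p\le3q$, and $p+5q$ if $p>3q$. Feder, Hell and Subi~\cite{fhs} settled $p=q=1$, $k=3$ for this class. For line graphs, Berthe \textit{et al.}~\cite{bmps} gave an NP-complete span for each pair. Hardness for one span does not automatically carry over to larger spans.

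We study the following problem for all values of its parameters.

\begin{problem}[$k$-$L(p,q)$-Labelling]\label{pro:main}
\mbox{ }\\
Let $p\ge q\ge1$ and $k\ge0$ be fixed integers.\newline
Instance: A graph $G$.\newline
Question: Does $G$ have a $k$-$L(p,q)$-labelling?
\end{problem}

Define
\[
\kappa(p,q)=\min\{p+3q,\max\{2p,p+2q\}\}=
\begin{cases}
p+2q&\text{if } q\le p\le2q,\\
2p&\text{if } 2q\le p\le3q,\\
p+3q&\text{if } 3q\le p.
\end{cases}
\]
Our main result, Theorem~\ref{th:main}, is that Problem~\ref{pro:main} can be solved in linear time if $k<\kappa(p,q)$, and is NP-complete for planar bipartite graphs if $k\ge\kappa(p,q)$. Since $\kappa(2,1)=4$, this strengthens the theorem of~\cite{ehn} to bipartite graphs and extends it to every pair $p\ge q$. It also proves the conjecture of~\cite{fkk}, with the best possible threshold unless P${}={}$NP, and shows that the spans $p+3$ and $p+4$ are NP-complete when $q=1$. The variants with $p<q$ are not treated here.

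We first prove hardness for two auxiliary colouring problems. We then divide the hard spans into four ranges, analyse the labellings in each, and give one reduction for each range. In the second range we build on an idea from~\cite{fkk,ehn}: vertices of largest possible degree encode two colours, and paths of length three between them encode a partial orientation. Copies of $K_{2,n}$ are also used to restrict labels in~\cite{ehn}. The auxiliary colourings are locally injective homomorphisms, whose connection with labellings is described in~\cite{fk}.

\section{Preliminary results}\label{sec:prelim}

Our reductions start from three known NP-complete problems. The first is \textsc{Planar 3SAT}~\cite{lichtenstein}, that is, satisfiability of formulae with at most three literals per clause and a planar variable--clause incidence graph. By repeating literals, and allowing parallel edges in the incidence graph, we may assume that each clause has exactly three. The second is \textsc{Planar 3-Colourability}~\cite{gjs}, where we may assume that the graph is connected and has an edge. The third is the following.

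\begin{problem}[\textsc{Planar Bipartite Cubic Perfect Matching Cut}]\label{pro:pmc}
\mbox{ }\\
Instance: A planar bipartite cubic graph $G$.\newline
Question: Can the vertices be coloured black and white so that each has exactly one neighbour of the opposite colour?
\end{problem}

Bonnet, Chakraborty and Duron~\cite[Theorem~1]{bcd} proved that Problem~\ref{pro:pmc} is NP-complete. We call a colouring of the required kind a \emph{cut colouring}. Its monochromatic edges form disjoint cycles covering all the vertices. We always orient these cycles, so that each vertex has one outgoing edge, one incoming edge and one dichromatic edge.

For the rest of this section, fix an integer $d\ge3$.

\begin{definition}
A \emph{square colouring} of a graph $F$ is a map $c:V(F)\to\{0,\dots,d\}$ that is injective on every closed neighbourhood $N[v]$. Given $t\in\{2,3\}$, call the colours $0,\dots,t-2$ and $d$ \emph{major} and the other colours \emph{minor}. We use the same words for the vertices having these colours. A square colouring is \emph{$t$-sparse} if no two minor vertices are adjacent.
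\end{definition}

\begin{proposition}\label{prop:two}
From an instance $G$ of Problem~\ref{pro:pmc} one can construct in polynomial time a planar bipartite graph $F$, of maximum degree at most $d$, that has a $2$-sparse square colouring if and only if $G$ has a cut colouring.
\end{proposition}

\begin{proof}
Replace each edge $uw$ of $G$ by a path $u,x,m,y,w$. To each vertex $u$ of $G$ attach $d-3$ pendant paths $u,z,z'$, and give each $z'$ two leaves. The resulting graph $F$ is planar and bipartite, and the vertices of $G$ have degree $d$ in it.

Let $c$ be a $2$-sparse square colouring of $F$. The major colours are $0$ and $d$, so a minor vertex has at most two neighbours. Hence the vertices of $G$ and the vertices $z'$ are major. On a pendant path $u,z,z'$ the two ends take both major colours, so $z$ is minor. Since $N[u]$ contains every colour, exactly one of the three neighbours of $u$ on subdivided edges is major.

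Consider a path $u,x,m,y,w$. If $x$ is major, then $m$ is minor, so $y$ is major and $c(y)\ne c(x)$. Therefore $c(y)=c(u)$ and $c(w)\ne c(u)$. If $x$ is minor, then $m$ is major and differs in colour from both $u$ and $w$, so $c(w)=c(u)$. Thus $c$ restricts to a cut colouring of $G$.

Conversely, take a cut colouring $c$ of $G$ using the colours $0$ and $d$. If $uw$ is dichromatic, give $x,m,y$ the colours $c(w),1,c(u)$. If $uw$ is directed from $u$ to $w$, give them the colours $1,d-c(u),2$. Give the vertices $z$ at $u$ the colours $3,\dots,d-1$, give each $z'$ at $u$ the colour $d-c(u)$, and give its leaves the colours $1$ and $2$. This is a $2$-sparse square colouring.
\end{proof}

\begin{proposition}\label{prop:three}
From a connected planar graph $G$ with at least one edge, one can construct in polynomial time a planar bipartite graph $F$, of maximum degree at most $d$, with the following properties.
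\begin{enumerate}
\item If $G$ is $3$-colourable, then $F$ has a $3$-sparse square colouring.
\item If $F$ has any square colouring, then $G$ is $3$-colourable.
\end{enumerate}
\end{proposition}

\begin{proof}
We first build a plane graph $M$ with two kinds of edges, called \emph{bonds} and \emph{links}. Embed $G$ in the plane. Let $h$ be a vertex of $G$ whose incident edges are $e_1,\dots,e_n$ in cyclic order. Replace $h$ by a cycle of bonds
\[
u_1,v_1,w_1,u_2,v_2,w_2,\dots,u_n,v_n,w_n,
\]
and let $e_i$ become a link ending at $u_i$. Inside this cycle place $n$ triangles of bonds $x_iy_iz_i$. Add the links $v_ix_i$ for $1\le i\le n$ and $z_iy_{i+1}$ for $1\le i<n$. Every vertex of $M$ meets exactly two bonds and at most one link.

To obtain $F$, replace the edges of $M$ as follows.
\begin{itemize}
\item A link $ss'$ is replaced by $d-2$ new common neighbours of $s$ and $s'$.
\item A bond $ss'$ is replaced by two new vertices $\hat s,\hat s'$, a set of $d-1$ new common neighbours of $\hat s$ and $\hat s'$, and the edges $s\hat s'$ and $s'\hat s$.
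\end{itemize}
Then $F$ is planar and has maximum degree at most $d$. It is bipartite because every edge of $M$ has been replaced by a connected bipartite graph in which its ends are at even distance.

Let $c$ be a square colouring of $F$. In a bond $ss'$, the copy of $K_{2,d-1}$ uses all $d+1$ colours. The vertex $s$ is within distance two of every vertex of this copy except $\hat s$, so $c(s)=c(\hat s)$. Likewise $c(s')=c(\hat s')$, and so $s$ has a neighbour in $F$ of colour $c(s')$. It follows that $s$ and the two vertices bonded to it have three distinct colours. Call this set of colours $P(s)$. If $ss'$ is a link, then $c(s)\ne c(s')$. Moreover $P(s)=P(s')$, since each is the complement of the set of colours on the $d-2$ vertices replacing the link.

Consider the part of $M$ replacing $h$. The three vertices of a triangle have the same set $P$. The links then show that all the triangles and all the vertices $v_i$ have the same set, say $P_h$. Thus $\{c(u_i),c(v_i),c(w_i)\}=P_h$ for each $i$. Since $c(u_{i+1})$ lies in $P_h$ and differs from $c(v_i)$ and $c(w_i)$, all the $u_i$ have the same colour. Assign this colour to $h$. Also $P(u_i)$ consists of three colours from $P_h$, so it equals $P_h$. Consequently, adjacent vertices $h,h'$ of $G$ receive different colours and satisfy $P_h=P_{h'}$. As $G$ is connected, we have a proper $3$-colouring. This proves the second property.

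Now take a proper colouring of $G$ with the major colours $0,1,d$. Suppose that $h$ has colour $\alpha$, and let $\beta,\gamma$ be the other two major colours. Give all $u_i,x_i$ colour $\alpha$, all $v_i,y_i$ colour $\beta$, and all $w_i,z_i$ colour $\gamma$. The ends of each link have different colours, and every vertex of $M$ is bonded to vertices of the other two major colours. Give the vertices replacing a link the $d-2$ minor colours. In a bond $ss'$, put $c(\hat s)=c(s)$ and $c(\hat s')=c(s')$, and give the common neighbours of $\hat s,\hat s'$ the remaining $d-1$ colours. This is a $3$-sparse square colouring of $F$.
\end{proof}

\section{$k$-$L(p,q)$-labelling for fixed $p$, $q$ and $k$}\label{sec:gadgets}

It is convenient to allow real labels, as in~\cite{gj}. For integers $p,q,k$ this does not change the problem, because rounding all labels down preserves every constraint. We may therefore divide $p$, $q$, $k$ and all labels by $q$. From now until Theorem~\ref{th:main}, we have $q=1$, and $p\ge1$ and $k$ are fixed rational numbers. A \emph{labelling} is a map $L:V\to[0,k]$ such that, for each vertex $v$, the labels of the neighbours of $v$ are at least $1$ apart from each other and at least $p$ away from $L(v)$. Replacing $L$ by $k-L$ gives another labelling, its \emph{reflection}.

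Write
\[
k=p+d-1+r,\qquad\text{where $d$ is an integer and } 0\le r<1.
\]
A non-isolated vertex is \emph{low} if all its neighbours have larger labels, and \emph{high} if they all have smaller labels. Sorting the labels in a closed neighbourhood gives the following.

\begin{lemma}\label{le:basic}
Let $v$ have degree $n\ge1$ in a labelled graph. If $v$ is low, then $L(v)\le k-p-n+1$. If $v$ is high, then $L(v)\ge p+n-1$. If $v$ is neither, then $k\ge2p+n-2$. In every case $n\le d$.\qed
\end{lemma}

We call a vertex of degree $d$ a \emph{hub}. If $d\le2$, only disjoint unions of paths and cycles can be labelled. For these, Problem~\ref{pro:main} can be solved in linear time by dynamic programming over the finitely many original labels. So we assume that $d\ge3$.

\subsection{$k<2p$}

A \emph{level function} of a graph is a map $\ell:V\to\{0,\dots,d-1\}$ that is injective on every open neighbourhood and satisfies $\ell(u)+\ell(v)\le d-1$ for every edge $uv$.

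\begin{lemma}\label{le:level}
If $k<2p$, then a graph has a labelling if and only if it is bipartite and has a level function.
\end{lemma}

\begin{proof}
We may ignore isolated vertices. In a labelling every vertex is low or high, by Lemma~\ref{le:basic}, and every edge joins a low vertex to a high one. Put $\ell(v)=\lfloor L(v)\rfloor$ if $v$ is low and $\ell(v)=\lfloor k-L(v)\rfloor$ if $v$ is high. The levels at the ends of an edge sum to at most $\lfloor k-p\rfloor=d-1$, and vertices with a common neighbour get different levels. Conversely, given a level function, put $L=\ell$ on one side of a bipartition and $L=k-\ell$ on the other.
\end{proof}

The neighbours of $v$ have $d-\ell(v)$ levels available to them, so every level function satisfies
\begin{equation}\label{eq:cap}
\ell(v)\le d-\deg(v).
\end{equation}
Conversely, suppose that all vertices except some pairwise non-adjacent leaves have been given levels that satisfy the constraints among themselves, and also satisfy~\eqref{eq:cap}. Then the remaining leaves can be given levels greedily.

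\begin{lemma}\label{le:easy}
If $k<2p$ and $d=3$, then the existence of a labelling can be decided in linear time.
\end{lemma}

\begin{proof}
Reject unless the graph is bipartite and has maximum degree at most three. Discard the components with at most two vertices. By the preceding remarks, a level function exists if and only if the vertices of degree at least two can be given levels in $\{0,1\}$ so that those of degree three have level $0$ and those with a common neighbour have different levels. This asks for a $2$-colouring of a graph of bounded degree with some vertices precoloured, which takes linear time.
\end{proof}

For $d\ge4$ we define a tree $C$, the \emph{clause gadget}. It has \emph{terminals} $v_1,v_2,v_3$, vertices $y_1,\dots,y_6$, and six further vertices with the neighbourhoods
\begin{gather*}
N(s)=\{y_1,y_2,y_3\},\qquad N(s')=\{y_4,y_5,y_6\},\\
N(e_1)=\{v_1,y_1\},\quad N(e_2)=\{v_2,y_2\},\quad N(e_3)=\{v_3,y_5\},\quad N(e_4)=\{y_3,y_4\}.
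\end{gather*}
Finally, leaves are added so that $y_1,\dots,y_5$ have degree $d-2$ and $y_6$ has degree $d$.

\begin{lemma}\label{le:clause}
An assignment of levels from $\{0,1\}$ to $v_1,v_2,v_3$ extends to a level function of $C$ if and only if some terminal has level $0$. In that case it has an extension in which every $e_i$ has level $1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cap}, the levels of $y_1,\dots,y_5$ are at most $2$, and $\ell(y_6)=0$. If $\ell(v_1)=\ell(v_2)=1$, then $\{\ell(y_1),\ell(y_2)\}=\{0,2\}$. This forces in turn $\ell(y_3)=1$, $\ell(y_4)=2$, $\ell(y_5)=1$ and $\ell(v_3)\ne1$.

For the converse, give $s,s',y_6$ level $0$ and every $e_i$ level $1$. Give $(y_1,\dots,y_5)$ the levels
\[
\begin{array}{ll}
(1,2,0,1,2)&\text{if } \ell(v_1)=0,\\
(2,1,0,1,2)&\text{if } \ell(v_1)=1 \text{ and } \ell(v_2)=0,\\
(0,2,1,2,1)&\text{if } \ell(v_1)=\ell(v_2)=1 \text{ and } \ell(v_3)=0.
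\end{array}
\]
The levels along each edge sum to at most $3\le d-1$, vertices with a common neighbour have different levels, and~\eqref{eq:cap} holds. So the added leaves can be given levels.
\end{proof}

\subsection{$2p\le k<2p+d-2$}\label{sec:second}

In this range $p>1+r$. By Lemma~\ref{le:basic}, each hub is either low, with label in $[0,r]$, or high, with label in $[k-r,k]$. The \emph{first} and \emph{second} neighbours of a low hub are those with the largest and second largest labels. For a high hub we use the smallest and second smallest. The first and second neighbours of a low hub have labels in
\begin{equation}\label{eq:ports}
[k-r,k]\quad\text{and}\quad[k-1-r,k-1],
\end{equation}
respectively. Both labels exceed $k-p$.

The next gadget occupies all but three of the neighbours of a hub, while leaving the first and second free.

\begin{lemma}\label{le:blocker}
Suppose that $2p\le k<2p+d-2$. There are a planar bipartite graph $B$, a vertex $u$ of degree $d-3$ in $B$, and a number $\mu$ with $p\le\mu\le\min\{k-p,k-2\}$, such that the following hold.
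\begin{enumerate}
\item There is a labelling of $B$ with $L(u)=0$ in which every neighbour $x$ of $u$ satisfies $L(x)\le k-2$ and $|L(x)-\mu|\ge1$.
\item If $B$ is a subgraph of a labelled graph in which $u$ is a hub, then neither the first nor the second neighbour of $u$ is a neighbour of $u$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=3$, take $B$ to be a single vertex and $\mu=p$. Suppose that $d\ge4$. Start with two vertices $u,v$ and a set $S$ of $d-3$ common neighbours. We complete $B$ by attaching a graph at $v$, which depends on the parameters.

For the second property we may assume, by reflection, that $u$ is low. By~\eqref{eq:ports}, it is enough to show that every label on $S$ is less than $k-1-r$. This certainly holds if $v$ is high, since those labels are then at most $k-p$. For the first property we always put $L(u)=0$, and we use $k\ge p+d-1$ without comment.

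\medskip\noindent\emph{Case 1: $k<2p+d-3$.}
Give $v$ two new neighbours $z_1,z_2$, and give each of them $d-2$ leaves.

Each of $v,z_1,z_2$ has degree at least $d-1$, so it is low or high by Lemma~\ref{le:basic}. If $v$ is low, then $z_1$ and $z_2$ are high, and their labels are at least $p+d-2=k-1-r$. The interval $[k-1-r,k]$ has length less than $2$, so it cannot contain the label of a third neighbour of $v$. This proves the second property.

For the first, take $\mu=p$, and label $S$ with $k-d+2,\dots,k-2$. These labels are at least $p+1$. Put $L(v)=1$, $L(z_1)=k$ and $L(z_2)=k-1$. Label the leaves of each $z_i$ with $0,2,3,\dots,d-2$, all of which are at most $k-1-p$.

\medskip\noindent\emph{Case 2: $k\ge2p+d-3$ and $k\ge d+1$.}
Give $v$ three leaves. Then $v$ is a hub. It has a common neighbour with $u$, so $L(v)\ge1>r$ and $v$ is high.

For the first property, take $\mu=p$ and $L(v)=k$, and label the leaves with $0,1,2$. Label $S$ with $\sigma,\dots,\sigma+d-4$, where $\sigma=\max\{3,p+1\}$. The largest of these labels is $\max\{d-1,p+d-3\}$. The inequalities defining this case show that it is at most $\min\{k-p,k-2\}$.

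\medskip\noindent\emph{Case 3: $k\ge2p+d-3$ and $k<d+1$.}
Add a hub $w$ with new neighbours, divided into sets $T_1$ and $T_2$ of sizes $d-2$ and $2$. For $i=1,2$, add a vertex $z_i$ adjacent to $v$ and to all of $T_i$.

Suppose that $w$ is low. Among the labels of its neighbours, the smallest is at most $p+r=k-d+1<2$, the largest is at least $k-r>k-1$, and consecutive ones differ by at most $1+r<2$. The label of $v$ is at least $1$ away from all of them, so $L(v)<1$. By reflection, if $w$ is high, then $L(v)>k-1$. But $v$ has a common neighbour with the low hub $u$, which excludes $L(v)<1$. Hence $L(v)>k-1$, and $v$ is high.

For the first property, take $\mu=p+d-3$ and put
\[
L(v)=L(w)=k,\qquad L(z_1)=0,\qquad L(z_2)=k-p.
\]
Label $S$ with $p,\dots,p+d-4$, label $T_1$ with $k-p-d+3,\dots,k-p$, and label $T_2$ with $0,1$. The labels on $S\cup T_1$ lie in $[p,k-p]$, those on $S$ are at most $k-p-1$, and those on $T_1$ are at least $2$. Also $k-p-1\ge p$. These inequalities give the required separations in every neighbourhood.

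\medskip
In all three cases $B$ is planar and bipartite, and $\mu$ lies in the stated interval.
\end{proof}

\subsection{$k\ge2p+d-2$}

Put $a=p-1$, so that $k=d+a+r$ and $0\le a\le r<1$. Hubs need no longer be low or high. For a graph $F$ of maximum degree at most $d$, let $F^+$ be obtained by adding leaves until every vertex of $F$ is a hub. We compare labellings of $F^+$ with square colourings of $F$.

\begin{lemma}\label{le:rank}
Suppose that $k\ge2p+d-2$ and that $F^+$ has a labelling. Then $F$ has a square colouring. If $k<3p+d-3$, then $F$ has a $2$-sparse square colouring.
\end{lemma}

\begin{proof}
For a hub $u$, list $N[u]$ as $x_0,\dots,x_d$ in increasing order of label, and define $c(u)=j$ where $u=x_j$. Consecutive labels differ by at least $1$, and by at least $1+a$ when one of them belongs to $u$. Adding the gaps below and above $x_i$ gives
\[
L(x_i)\in[i,i+r]\ \text{ if } i<j,\qquad L(x_i)\in[i+a,i+a+r]\ \text{ if } i>j.
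\]
In the same way $L(u)\in I_j$, where
\[
I_0=[0,r],\qquad I_j=[j+a,j+r]\ \ (0<j<d),\qquad I_d=[d+a,d+a+r].
\]
In every case, $L(x_i)$ lies in an interval of length at most $r$ that contains $I_i$.

Let $v$ be a hub adjacent to $u$, and put $i=c(v)$. Then $L(v)\in I_i$, so $|L(v)-L(x_i)|\le r<1$. Both vertices lie in $N[u]$, and hence $v=x_i$. Distinct hubs in $N[u]$ therefore have distinct colours, and $c$ is a square colouring of $F$.

Suppose that $c$ is not $2$-sparse. Then there are adjacent hubs $u,v$ with $0<c(u)<c(v)<d$. With $i=c(v)$ we have $v=x_i$, and both gaps next to $u$ lie below $v$. Thus $i+2a\le L(v)\le i+r$. It follows that $k\ge d+3a=3p+d-3$.
\end{proof}

\begin{lemma}\label{le:extend}
Let $t\in\{2,3\}$ and suppose that $k\ge tp+d-t$. If $F$ has a $t$-sparse square colouring, then $F^+$ has a labelling.
\end{lemma}

\begin{proof}
Extend the colouring $c$ to the new leaves so that, for each $v\in V(F)$, every colour appears once on $N[v]$. Put $L(x)=c(x)+a\,\omega(x)$, where
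\[
\omega(x)=\begin{cases}\min\{c(x),t-1\}&\text{if } c(x)<d,\\ t&\text{if } c(x)=d,\end{cases}
\]
with one exception. If a new leaf $x$ and its neighbour $v$ are both minor, put $\omega(x)=t-2$ when $c(x)<c(v)$, and $\omega(x)=t$ when $c(x)>c(v)$. All labels lie between $0$ and $d+ta\le k$.

Let $v\in V(F)$, and list $N[v]$ in increasing order of colour. We claim that $\omega$ is non-decreasing along the list, and increases strictly at each step to or from $v$. If $v$ is major, the exception does not apply in $N[v]$, and the claim follows from the formula. If $v$ is minor, all its minor neighbours are new leaves, because $c$ is $t$-sparse. The values of $\omega$ are then $0,\dots,t-2$, followed by further copies of $t-2$ until $v$, by $t-1$ at $v$, and by $t$ afterwards. This proves the claim.

Consecutive labels in $N[v]$ therefore differ by at least $1$, and by at least $1+a=p$ next to $v$. Hence $L$ is a labelling.
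\end{proof}

\subsection{Summary}

In the present scaling, $k\ge\kappa(p,1)$ means that either $d\ge4$, or $d=3$ and $k\ge2p$. Together with the remark on $d\le2$ and Lemma~\ref{le:easy}, this gives the following.

\begin{proposition}\label{prop:summary}
If $k<\kappa(p,1)$, then the existence of a labelling can be decided in linear time. Otherwise $d\ge3$ and one of the following holds.
\begin{enumerate}
\item[\rm(I)] $k<2p$ and $d\ge4$.
\item[\rm(II)] $2p\le k<2p+d-2$.
\item[\rm(III)] $2p+d-2\le k<3p+d-3$.
\item[\rm(IV)] $3p+d-3\le k$.\qed
\end{enumerate}
\end{proposition}

\section{$k$-$L(p,q)$-labelling is NP-complete for $k\ge\kappa(p,q)$}

We now treat the four ranges of Proposition~\ref{prop:summary} in turn. Since the parameters are fixed, each construction takes polynomial time.

\begin{lemma}\label{le:I}
In range {\rm(I)}, it is NP-hard to decide whether a planar bipartite graph has a labelling.
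\end{lemma}

\begin{proof}
Take an instance of \textsc{Planar 3SAT} with an embedding of its incidence graph. Replace a variable $x$ having $n$ occurrences by a path
\[
x_1,w_1,x_2,w_2,\dots,w_{2n-1},x_{2n}.
\]
Number its occurrences in their cyclic order in the embedding. Represent the $j$th occurrence by $x_{2j-1}$ if it is positive, and by $x_{2j}$ if it is negative. Replace each clause by a copy of $C$ whose terminals are the vertices representing its three literals. Finally, add leaves so that every $x_i$ has degree $d-1$. This is possible because $d-1\ge3$.

Call the resulting graph $K$. It is planar, since each copy of $C$ is a tree with its three terminals as leaves, and the attachments to each path follow the order of the embedding. It is bipartite, with the vertices $x_i$ and $y_i$ forming one side. By Lemma~\ref{le:level}, it suffices to show that $K$ has a level function if and only if the formula is satisfiable.

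Given a level function, \eqref{eq:cap} shows that each $x_i$ has level $0$ or $1$, and these levels alternate along the path. Declare $x$ true when $\ell(x_1)=0$. A terminal then has level $0$ exactly when its literal is true. By Lemma~\ref{le:clause}, every clause is satisfied.

Conversely, use a satisfying assignment to choose the levels of the $x_i$ by the same rule. Give $w_i$ level $0$ for odd $i$ and level $2$ for even $i$. Extend to each clause gadget by Lemma~\ref{le:clause}, with every $e_i$ at level $1$. The neighbours of $x_i$ that have been given levels have distinct levels in $\{0,1,2\}$, and $\ell(x_i)+2\le d-1$. The leaves at $x_i$ can therefore be given levels as well.
\end{proof}

\begin{lemma}\label{le:II}
In range {\rm(II)}, it is NP-hard to decide whether a planar bipartite graph has a labelling.
\end{lemma}

\begin{proof}
Let $G$ be an instance of Problem~\ref{pro:pmc}. Replace each edge $uw$ by a path $u,a_{uw},a_{wu},w$, and call $a_{uw}$ and $a_{wu}$ \emph{partners}. At each vertex $u$ of $G$ attach a copy of the graph $B$ from Lemma~\ref{le:blocker}, identifying the two vertices called $u$. The resulting graph $K$ is planar and bipartite, and every vertex of $G$ is a hub of $K$.

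Suppose that $K$ has a labelling. Colour a vertex of $G$ white if it is low and black if it is high. By Lemma~\ref{le:blocker}, the three vertices of the form $a_{uw}$ at $u$ include the first and second neighbours of $u$. Call the remaining one the \emph{spare} neighbour of $u$.

We claim that if $a_{uw}$ is the first neighbour of $u$, then $w$ has the same colour as $u$, and $a_{wu}$ is its spare neighbour. By reflection, assume that $u$ is low. Then $L(a_{uw})\in[k-r,k]$. The label of $w$ cannot lie in this interval, so $w$ is low. Moreover $L(a_{wu})\le k-p$, so by~\eqref{eq:ports} the vertex $a_{wu}$ is neither the first nor the second neighbour of $w$. This proves the claim.

There are equally many first and spare neighbours, so taking partners is a bijection between them. The partner of a second neighbour must therefore be a second neighbour. If their hubs had the same colour, these two partners would have labels differing by at most $r<p$, which is impossible. Thus each vertex of $G$ meets exactly one dichromatic edge, namely the one containing its second neighbour. We have found a cut colouring.

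Conversely, take a cut colouring of $G$ with its cycles oriented. Label the copy of $B$ at a white vertex as in Lemma~\ref{le:blocker}, and use the reflection of this labelling at a black vertex. Label the path $u,a_{uw},a_{wu},w$ with
\[
\begin{array}{ll}
(0,\,k-1,\,1,\,k)&\text{if $u$ is white and $w$ is black},\\
(0,\,k,\,\mu,\,0)&\text{if $uw$ is white and directed from $u$ to $w$},\\
(k,\,0,\,k-\mu,\,k)&\text{if $uw$ is black and directed from $u$ to $w$}.
\end{array}
\]
These paths are correctly labelled because $k\ge p+2$ and $p\le\mu\le k-p$. The neighbours of a white vertex outside its copy of $B$ have labels $k$, $k-1$ and $\mu$. By Lemma~\ref{le:blocker}, these are at least $1$ apart from each other and from the labels of its other neighbours. Black vertices are symmetric. Hence $K$ has a labelling.
\end{proof}

\begin{lemma}\label{le:III}
In ranges {\rm(III)} and {\rm(IV)}, it is NP-hard to decide whether a planar bipartite graph has a labelling.
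\end{lemma}

\begin{proof}
If $F$ is planar and bipartite, then so is $F^+$.

In range (III), Lemma~\ref{le:rank} and Lemma~\ref{le:extend} with $t=2$ show that $F^+$ has a labelling if and only if $F$ has a $2$-sparse square colouring. Proposition~\ref{prop:two} then gives a reduction from Problem~\ref{pro:pmc}.

In range (IV), let $F$ be constructed from $G$ as in Proposition~\ref{prop:three}. If $G$ is $3$-colourable, then $F$ has a $3$-sparse square colouring, so $F^+$ has a labelling by Lemma~\ref{le:extend} with $t=3$. Conversely, suppose that $F^+$ has a labelling. Since $k\ge3p+d-3\ge2p+d-2$, Lemma~\ref{le:rank} gives a square colouring of $F$. Hence $G$ is $3$-colourable.
\end{proof}

We return to the original integer parameters. Problem~\ref{pro:main} clearly belongs to NP, and $\kappa(p,q)=q\,\kappa(p/q,1)$. Proposition~\ref{prop:summary} and Lemmas~\ref{le:I}, \ref{le:II} and~\ref{le:III} now give the main result.

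\begin{theorem}\label{th:main}
Let $p\ge q\ge1$ and $k\ge0$ be fixed integers. If
\[
k\ge\min\{p+3q,\max\{2p,p+2q\}\},
\]
then Problem~\ref{pro:main} is NP-complete, even when restricted to planar bipartite graphs. Otherwise it can be solved in linear time for all graphs.
\end{theorem}

\end{document}
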